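\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand\bC{{\mathbb C}}
\newcommand\bN{{\mathbb N}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\fc{{\mathfrak c}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fv{{\mathfrak v}}
\newcommand\fw{{\mathfrak w}}
\newcommand\fz{{\mathfrak z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Lie}{Lie}

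\title{On the failure of the Higman--Neumann--Neumann theorem for Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We construct a second countable, one-dimensional, metabelian Lie group that is not isomorphic to a closed subgroup of any compactly generated locally compact group. This answers a question of Caprace and Cornulier. In dimension two it starts to matter whether the ambient group is required to be Lie, and in dimension three even continuous injections can fail to exist. All three dimensions are optimal.

  Lie groups with centerless Lie algebra do always embed, whereas every Lie algebra with a derivation that does not vanish on its center carries a counterexample. Higman's embedding theorem fails too: an explicit central extension of $\bZ\wr\bZ$ by $\bR$ is a closed subgroup of no compactly presented locally compact group.
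\end{abstract}

\noindent {\em Key words: Lie group; locally compact group; compactly generated; compactly presented; embedding theorem; HNN extension}

\vspace{.5cm}

\noindent{MSC 2020: 22D05; 22E15; 20E06; 20F05; 22E20}

\section*{Introduction}

Two classical theorems say that the basic finiteness conditions on a group place almost no restrictions on its subgroups. By Higman, Neumann and Neumann \cite{hnn}, every countable group embeds in a finitely generated one. By Higman \cite{hig}, every finitely generated, recursively presented group embeds in a finitely presented one.

For locally compact groups the corresponding conditions are {\it compact generation} and {\it compact presentation} \cite{ch}. Caprace and Cornulier \cite{cc} showed that the first theorem does not survive in this generality. Their counterexamples are totally disconnected, and they ask whether there is a second countable {\it Lie} group that is not isomorphic to a closed subgroup of any compactly generated locally compact group, or at least of any compactly generated Lie group.

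Such a group would be an extension of a countable group, to which \cite{hnn} applies, by a connected group, which is already compactly generated. Examples nevertheless exist. The main result is Theorem~\ref{th:main}, in which (as everywhere below) Lie groups are second countable and morphisms are continuous.

\begin{theorem}
  There exist
  \begin{enumerate}[(a)]
  \item a one-dimensional metabelian Lie group with no closed embedding into a compactly generated locally compact group;
  \item a two-dimensional nilpotent Lie group which has such an embedding, but has no injective morphism into a compactly generated Lie group;
  \item a three-dimensional metabelian Lie group with no injective morphism into a compactly generated locally compact group.
  \end{enumerate}
  None of these phenomena occurs for a Lie group of smaller dimension.
\end{theorem}

The obstruction is carried by the ideal $\fn(G)\le\Lie(G)$ of elements annihilated by all finite-dimensional representations of $G$. The identity component of a locally compact group $H$ is Lie modulo a compact subgroup, and a morphism $G\to H$ must send $\fn(G)$ into the center of the resulting Lie algebra. If $H$ is compactly generated, it acts on that center through a finitely generated group. On the other hand, commutation patterns too large for any fixed dimension can be used to push the whole center of $\Lie(G)$ into $\fn(G)$, without restricting the action of $G$ on it.

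The center is indeed the source of the trouble. Propositions~\ref{pr:centerless} and~\ref{pr:der} together give

\begin{theorem}
  Let $\fg$ be a finite-dimensional real Lie algebra.
  \begin{enumerate}[(a)]
  \item If $\fg$ is centerless, every Lie group with Lie algebra $\fg$ is a closed subgroup of a compactly generated Lie group.
  \item If some derivation of $\fg$ is non-zero on the center, some Lie group with Lie algebra $\fg$ has no closed embedding into a compactly generated locally compact group.
  \end{enumerate}
\end{theorem}

In dimension one we determine exactly which groups embed (Proposition~\ref{pr:dim1}). Compact presentation imposes a further constraint, on the times at which a one-parameter subgroup can visit a finitely generated subgroup (Theorem~\ref{th:times}). It leads to Theorem~\ref{th:higman}, which implies

\begin{theorem}
  There is a compactly generated Lie group, a central extension of $\bZ\wr\bZ$ by $\bR$ with a computable rational-valued cocycle, that has no closed embedding into a compactly presented locally compact group.
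\end{theorem}

The relation to earlier work is as follows.
\begin{itemize}
\item The closest source is \cite{cc}. Besides the counterexamples already mentioned, it proves that abelian $\sigma$-compact groups always embed, and discusses obstructions to {\it open} embeddings. Those are much easier to rule out for Lie groups, since the identity component cannot then be enlarged. For instance, $\bR\rtimes\bQ^{\times}$ (with $\bQ^\times$ discrete) is open in no compactly generated group, but it is closed in one by Proposition~\ref{pr:dim1}.
\item Our positive results adapt the construction of \cite{hnn} and the wreath-product embedding of \cite{kk}. The negative ones use the familiar chain condition on centralizers in linear groups. The group in Theorem~\ref{th:higman} is obtained by enlarging the center of one of P.~Hall's center-by-metabelian groups \cite{hall}.
\end{itemize}
The same questions are asked in \cite{cc} for $p$-adic Lie groups. Proposition~\ref{pr:padic} answers the one in which the ambient group is also $p$-adic Lie. We do not treat embeddings of $p$-adic Lie groups into arbitrary locally compact groups.

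\section{Preliminaries}\label{se:prel}

Topological groups are Hausdorff, and Lie groups are real unless stated otherwise. A {\it representation} is continuous, real and finite-dimensional. We write $H_0$ for the identity component of $H$, $Z_H(\cdot)$ for centralizers, and $\fz(\fg)$ for the center of a Lie algebra. A {\it closed embedding} is an isomorphism onto a closed subgroup; between locally compact groups this is the same as an injective proper morphism.

From Lie theory we use Ado's theorem, and the fact that normal analytic subgroups of simply-connected Lie groups are closed and simply-connected \cite[\S\S 3.17, 3.18]{var}. We also use that connected Lie groups have finitely generated fundamental groups, and that the real algebraic group $\Aut(\fg)$ has finitely many components.

Let $H$ be locally compact. The following facts are standard.
\begin{enumerate}[(F1)]
\item $H$ has an open subgroup $O$ with $O/H_0$ compact, and $O$ has a compact normal subgroup with Lie quotient \cite[\S 4.6]{mz}. The group $H_0$ has a largest compact normal subgroup $W=W(H)$ \cite{iw,mz}. It is normal in $H$, and $H_0/W$ is a connected Lie group without non-trivial compact normal subgroups.
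\item If $K\trianglelefteq H_0$ is compact then $H_0=K\cdot Z_{H_0}(K)$ \cite[Theorem 2]{iw}. In particular, if $K$ is abelian then it is central in $H_0$.
\item The commutator subgroup of a compact connected group is closed and has totally disconnected center \cite[Theorem 9.2, Corollary 9.6, Theorem 9.19]{hm-cpt}.
\item The one-parameter subgroups of $H$ form a Hausdorff topological Lie algebra $\Lie(H)$, possibly infinite-dimensional. It is functorial in $H$, and the conjugation action of $H$ on it is continuous \cite[Chapters 2 and 3]{hm-pro}.
\item $H$ is {\it compactly presented} if it has a presentation with a compact generating set and relators of bounded length. Suppose $H$ is compactly generated and $N\trianglelefteq H$ is closed. If $H/N$ is compactly presented then $N$ is the normal closure of a compact set, and the converse holds when $H$ is compactly presented \cite[Proposition 8.A.10]{ch}.
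\end{enumerate}
We need one fact about rings.
\begin{enumerate}[(F1)]
\setcounter{enumi}{5}
\item A finitely generated subring of a field of characteristic zero does not contain $\bQ$, because its residue fields are finite. Its group of units is finitely generated \cite[Chapter 2, \S 7]{lang}.
\end{enumerate}

\begin{definition}\label{def:ft}
  A representation is of {\it finite type} if its matrix entries, in some basis, all lie in one finitely generated subring of $\bR$.

  For a Lie group $G$ with Lie algebra $\fg$ we set
  \begin{equation*}
    \fn(G):=\bigcap_{\pi}\ker d\pi\le \fg,
  \end{equation*}
  where $\pi$ ranges over all representations of $G$.
\end{definition}

Being of finite type does not depend on the basis, since a change of basis involves only finitely many further numbers. It therefore passes to subrepresentations. A representation with finitely generated image is of finite type, as is its pullback along any morphism.

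The subspace $\fn(G)$ is $G$-invariant, and taking $\pi=\Ad$ shows that $\fn(G)\le\fz(\fg)$.

\section{Finiteness constraints}

This section describes what compact generation and compact presentation impose on one-parameter subgroups. We start with two elementary remarks.

\begin{lemma}\label{le:fgimage}
  If $H$ is a compactly generated locally compact group, every representation of $H$ that is trivial on $H_0$ is of finite type.
\end{lemma}
\begin{proof}
  The group $H/H_0$ has arbitrarily small open subgroups, by van Dantzig's theorem, and $GL(n,\bR)$ has no small subgroups. The kernel is therefore open. A discrete quotient of a compactly generated group is finitely generated.
\end{proof}

\begin{lemma}\label{le:exp}
  Let $Y\ne 0$ be a real square matrix and $T\le(\bR,+)$ a subgroup. If the entries of all $e^{tY}$, $t\in T$, lie in a finitely generated ring, then $T$ lies in a finitely generated subring of $\bR$.
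\end{lemma}
\begin{proof}
  If $Y$ is nilpotent, put it in Jordan form over $\bR$. Then $t$ is itself an entry of $e^{tY}$.

  Otherwise $Y$ has an eigenvalue $\lambda\ne0$. Putting $Y$ in Jordan form over $\bC$, we find a finitely generated ring $R\subset\bC$ for which $t\mapsto e^{\lambda t}$ is a homomorphism $T\to R^{\times}$. Its kernel is cyclic and its image is finitely generated by (F6), so $T$ is a finitely generated group.
\end{proof}

Here is the obstruction behind the main theorem.

\begin{theorem}\label{th:obs}
  Let $f:G\to H$ be a morphism from a Lie group with Lie algebra $\fg$ to a compactly generated locally compact group, and let $\fv\le\fn(G)$ be a $G$-invariant subspace. The representation of $G$ on $\fv$ is of finite type in each of the following cases:
  \begin{enumerate}[(a)]
  \item $H$ is Lie and $f$ is injective;
  \item the map $f\circ\exp:\fv\to H$ is proper;
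  \item $\fv$ is a line contained in $[\fg,\fg]$, and $f(\exp\fv)\ne\{1\}$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Put $L:=H_0$ in case (a), and $L:=H_0/W$ with $W=W(H)$ in the other two cases. Let $\fl:=\Lie(L)$, and let $\varphi:\fg\to\fl$ be the differential of the morphism $G_0\to L$ induced by $f$.

  Conjugation gives a representation of $H$ on $\fl$. Its pullback to $G$ has differential $\ad\circ\varphi$, which vanishes on $\fn(G)$ by definition. So $\varphi$ restricts to a $G$-equivariant map
  \begin{equation*}
    \fv\to\fz(\fl).
  \end{equation*}
  The group $H_0$ acts trivially on $\fz(\fl)$, so that representation is of finite type by Lemma~\ref{le:fgimage}. We are thus done whenever $\varphi|_{\fv}$ is injective.

  Injectivity is clear in case (a). It holds in case (b) because $\varphi(v)=0$ forces $f(\exp\bR v)$ into the compact group $W$. In case (c) it remains to consider the possibility that $\varphi(\fv)=0$, that is, that the non-trivial connected group $C:=f(\exp\fv)$ lies in $W$.

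  \medskip

  {\bf Reduction to abelian $W_0$.} Let $S$ be the commutator subgroup of $W_0$. It is compact and normal in $H$, and $H_0/Z_{H_0}(S)$ is compact by (F2).

  The image of $\fg$ in a finite-dimensional unitary representation of $G_0$ is reductive, so such a representation annihilates $\fv\le\fz(\fg)\cap[\fg,\fg]$. By the Peter--Weyl theorem, every morphism from $G_0$ to a compact group is therefore trivial on $\exp\fv$. In particular $C$ centralizes $S$. The center of $S$ is totally disconnected by (F3), so $C$ is not contained in $S$.

  We can thus replace $H$ by $H/S$ without making $C$ trivial. This replaces $W$ by $W/S$, whose identity component $W_0/S$ is abelian.

  \medskip

  {\bf Abelian $W_0$.} Now $W_0$ is central in $H_0$ by (F2). Hence $\fw:=\Lie(W)=\Lie(W_0)$ is central in $\fh:=\Lie(H)$, and $H_0$ fixes it pointwise. As the kernel of $\fh\to\fl$, it has finite codimension. The bracket of $\fh$ factors through $\fh/\fw$, so $[\fh,\fh]$ is finite-dimensional. Consequently
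  \begin{equation*}
    \fc:=\fw\cap[\fh,\fh]
  \end{equation*}
  is a finite-dimensional representation of $H$ that is trivial on $H_0$, and it is of finite type by Lemma~\ref{le:fgimage}. The equivariant map $\Lie(f):\fg\to\fh$ is non-zero on the line $\fv$ and sends it into $\fc$. So $\fv$ is of finite type.
\end{proof}

To deal with compact presentation we need a form of Ado's theorem that takes automorphisms into account.

\begin{lemma}\label{le:hol}
  Let $E$ be a simply-connected Lie group and $A:=\Aut(E)$. Then $E\rtimes A$ has a representation whose differential is injective on $\Lie(E)$.
\end{lemma}
\begin{proof}
  Let $\widetilde{A}$ be the universal cover of $A_0$. By Ado's theorem the simply-connected group $E\rtimes\widetilde{A}$ has a representation $\sigma$ with discrete kernel. The matrix coefficients of $\sigma|_E$ span a finite-dimensional space $\cE_0$ of functions on $E$, invariant under translations. It is also invariant under $A_0$, because
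  \begin{equation*}
    \sigma(\alpha(x))=\sigma(\widetilde\alpha)\sigma(x)\sigma(\widetilde\alpha)^{-1}
  \end{equation*}
  for any lift $\widetilde\alpha$ of $\alpha\in A_0$.

  Since $A\cong\Aut(\Lie(E))$ has finitely many components, the sum $\cE$ of the $A$-translates of $\cE_0$ is finite-dimensional. It is invariant under the action of $E\rtimes A$ on $E$ by left translations and automorphisms. An element $x\in E$ acting trivially on $\cE$ satisfies $\sigma(x)=1$, so $\cE$ is the required representation.
\end{proof}

\begin{theorem}\label{th:times}
  Let $H$ be a compactly presented locally compact group, $\Delta\le H$ a finitely generated subgroup, and $\gamma:\bR\to H$ a one-parameter subgroup whose image is not relatively compact. Then
  \begin{equation*}
    T:=\{t\in\bR\ |\ \gamma(t)\in\Delta\}
  \end{equation*}
  is contained in a finitely generated subring of $\bR$.
\end{theorem}
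\begin{proof}
  Passing to $H/W(H)$ preserves the hypotheses, by (F5), and can only enlarge $T$. So assume that $L:=H_0$ is a Lie group with no non-trivial compact normal subgroups. Since $L$ is compactly generated, $H/L$ is compactly presented by (F5).

  \medskip

  {\bf Step 1: a profinite complement to $L$.} By (F1) there are an open subgroup $O\le H$ with $O/L$ compact and a compact $U\trianglelefteq O$ with $O/U$ Lie. The compact normal subgroup $U\cap L$ of $L$ is trivial. Hence $U$ commutes with $L$, and $U$ is profinite because it embeds in $O/L$. The group $O/UL$ is both profinite and Lie, so $UL\cong U\times L$ is open in $H$.

  For $h\in H$ the subgroup $U':=U\cap h^{-1}(UL)h$ is open in $U$. Conjugation by $h$ followed by projection to $L$ is a morphism from the profinite group $U'$ to a Lie group, so its kernel $U\cap h^{-1}Uh$ is open in $U$. It follows that $H$ has a finer group topology in which $U$, with its given topology, is an open subgroup.

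  \medskip

  {\bf Step 2: finitely many relators.} Choose a finite set $\Sigma\subset H$ that contains generators of $\Delta$ and generates $H$ together with $UL$. Give
  \begin{equation*}
    \widehat{H}:=\langle U,\Sigma\rangle
  \end{equation*}
  the finer topology from Step 1. This is a compactly generated locally compact group, and $\widehat{H}\to H/L$ is continuous, open and surjective. Its kernel $P:=\widehat{H}\cap L$ meets $U$ trivially, so it is discrete in $\widehat{H}$.

  By (F5), $P$ is the normal closure in $\widehat{H}$ of a finite set $\Phi$. As $U$ centralizes $L$, the group $P$ is generated by the conjugates of $\Phi$ under $\langle\Sigma\rangle$.

  \medskip

  {\bf Step 3: linearizing.} Let $E\to L$ be the universal cover. Let $\Theta\le E\rtimes\Aut(E)$ be generated by
  \begin{itemize}
  \item one lift of each element of $\Phi$;
  \item the finitely generated kernel of $E\to L$;
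  \item the automorphisms of $E$ induced by conjugation by the elements of $\Sigma$.
  \end{itemize}
  Then $\Theta$ is finitely generated, and by Step 2 it contains the full preimage of $P$ in $E$.

  Write $\gamma(t)=\exp_L(tX)$ with $X\ne0$. For $t\in T$ we have $\gamma(t)\in\Delta\cap L\le P$, and so $\exp_E(tX)\in\Theta$. Let $\rho$ be the representation from Lemma~\ref{le:hol}, and put $Y:=d\rho(X)\ne0$. The matrices $e^{tY}$, $t\in T$, all lie in the finitely generated group $\rho(\Theta)$, and Lemma~\ref{le:exp} applies.
\end{proof}

\subsection{An aside on open embeddings}

If the identity component is kept fixed, the construction of \cite{hnn} can be carried out over it. This gives a complete answer for open embeddings, which we will use to produce closed ones.

\begin{proposition}\label{pr:open}
  A Lie group $G$ is an open subgroup of a compactly generated Lie group if and only if its image in $\Out(G_0)$ is contained in a finitely generated subgroup.
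\end{proposition}
\begin{proof}
  A compactly generated Lie group has a finitely generated group of components, which gives necessity.

  For sufficiency put $L:=G_0$. An abstract group that contains $L$ as a normal subgroup of countable index, and acts on it by continuous automorphisms, becomes a Lie group when $L$ is declared open. All groups constructed below are of this kind.

  Choose $\alpha_1,\dots,\alpha_r\in\Aut(L)$ whose outer classes generate a group containing the image of $G$. Let the free group $F$ on $s_1,\dots,s_r,a,b$ act on $L$, with $s_j$ acting as $\alpha_j$ and with $a,b$ acting trivially. Form the amalgam
  \begin{equation*}
    G':=G*_L(L\rtimes F),\qquad G'/L\cong (G/L)*F.
  \end{equation*}
  Let $g_1,g_2,\dots$ be a sequence meeting every component of $G$. For each $i$ there is a $w_i\in L\rtimes\langle s_1,\dots,s_r\rangle$ such that $c_i:=g_iw_i^{-1}$ centralizes $L$. The elements
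  \begin{equation*}
    x_i:=b^iab^{-i},\qquad y_i:=c_ia^iba^{-i}\qquad(i\ge1)
  \end{equation*}
  then centralize $L$ too. Under the retraction $G'\to\langle a,b\rangle$ that annihilates $G$ and the $s_j$, each of these two families maps to a free basis of a subgroup. Hence
  \begin{equation*}
    \langle L,x_1,x_2,\dots\rangle=L\times\langle x_1,x_2,\dots\rangle,\qquad
    \langle L,y_1,y_2,\dots\rangle=L\times\langle y_1,y_2,\dots\rangle,
  \end{equation*}
  with second factors free on the displayed generators.

  Let $G''$ be the HNN extension of $G'$ whose stable letter $t$ centralizes $L$ and conjugates each $x_i$ to $y_i$. It contains $G$ as an open subgroup. The subgroup generated by $L$ and $s_1,\dots,s_r,a,b,t$ contains all $y_i$, hence all $c_i$, hence all $g_i$. It is therefore the whole of $G''$, which is thus compactly generated.
\end{proof}

\section{Embeddings of Lie groups}

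\begin{theorem}\label{th:main}
  There exist
  \begin{enumerate}[(a)]
  \item a one-dimensional metabelian Lie group with no closed embedding into a compactly generated locally compact group;
  \item a two-dimensional nilpotent Lie group which has such an embedding, but has no injective morphism into a compactly generated Lie group;
  \item a three-dimensional metabelian Lie group with no injective morphism into a compactly generated locally compact group.
  \end{enumerate}
  None of these phenomena occurs for a Lie group of smaller dimension.
\end{theorem}

Before giving the examples we collect the results that go in the positive direction.

\begin{proposition}\label{pr:centerless}
  A Lie group $G$ with centerless Lie algebra $\fg$ is a closed subgroup of a compactly generated Lie group.
\end{proposition}
\begin{proof}
  Let $A:=\Aut(\fg)$, and let $\widetilde{A}$ be the universal cover of $A_0$. The analytic subgroup $E\trianglelefteq\widetilde{A}$ corresponding to the ideal $\ad\fg\cong\fg$ is closed and simply-connected. Thus $G_0=E/D$ for a subgroup $D$ of the center of $E$. That center is discrete and normal in the connected group $\widetilde{A}$, hence central in it. So $B:=\widetilde{A}/D$ is a connected Lie group containing $G_0$ as a closed normal subgroup.

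  The conjugation action of $A$ on $A_0$ lifts to $\widetilde{A}$, and $\alpha\in A$ then acts on $E$ with differential $\alpha$. In particular $\Ad(G)$ preserves $D$. We obtain an action of $G$ on $B$ such that
  \begin{itemize}
  \item it extends the conjugation action on $G_0$;
  \item each $x\in G_0$ acts as conjugation by $x\in B$;
  \item each $g$ with $\Ad(g)\in A_0$ acts by an inner automorphism.
  \end{itemize}
  By the first two properties, $N:=\{(x^{-1},x)\ |\ x\in G_0\}$ is a closed normal subgroup of $B\rtimes G$. The quotient $G':=(B\rtimes G)/N$ has identity component $B$. The morphism $G\to G'$ is bijective on components and restricts to the inclusion $G_0\le B$, so it is a closed embedding.

  By the third property and the finiteness of $A/A_0$, the image of $G'$ in $\Out(B)$ is finite. Now apply Proposition~\ref{pr:open} to $G'$.
\end{proof}

\begin{lemma}\label{le:inj}
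  A Lie group $G$ of dimension at most two has an injective morphism into a compactly generated locally compact group.
\end{lemma}
\begin{proof}
  If $G_0$ is not abelian then its Lie algebra is centerless, and Proposition~\ref{pr:centerless} applies.

  If $G_0$ is abelian, there is an injective morphism $\beta:G_0\to K$ into a torus. Write $g\mapsto\overline{g}$ for the projection $G\to\Gamma:=G/G_0$, and choose a set-theoretic section $s$. As in \cite{kk},
  \begin{equation*}
    g\mapsto\Big(\big(\beta(s(u)^{-1}\,g\,s(\overline{g}^{\,-1}u))\big)_{u\in\Gamma},\ \overline{g}\Big)
  \end{equation*}
  is an injective homomorphism $G\to K^{\Gamma}\rtimes\Gamma$. It is continuous for the product topology on $K^\Gamma$, since each coordinate is continuous on $G_0$.

  Embed $\Gamma$ in a finitely generated group $\Gamma'$ \cite{hnn}. Extending functions by $1$ embeds $K^{\Gamma}\rtimes\Gamma$ in the compactly generated locally compact group $K^{\Gamma'}\rtimes\Gamma'$.
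\end{proof}

In dimension one, Theorem~\ref{th:obs} gives the only obstruction.

\begin{proposition}\label{pr:dim1}
  For a one-dimensional Lie group $G$ the following are equivalent:
  \begin{enumerate}[(i)]
  \item $G$ is a closed subgroup of a compactly generated Lie group;
  \item $G$ is a closed subgroup of a compactly generated locally compact group;
  \item the group $\Ad(G)\le\bR^{\times}$ is finitely generated, or $\fn(G)=0$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Clearly (i) implies (ii). Assume (ii), and that $\fn(G)\ne0$. If $G_0$ is a circle then $\Ad(G)\le\{\pm1\}$. If $G_0\cong\bR$ then $\Ad$ is of finite type by Theorem~\ref{th:obs}(b), so $\Ad(G)$ is finitely generated by (F6).

  Now assume (iii). If $\Ad(G)$ is finitely generated, Proposition~\ref{pr:open} gives (i). Otherwise $G_0\cong\bR$, there is a $\lambda\in\Ad(G)\setminus\{\pm1\}$, and there is a representation $\pi:G\to GL(n,\bR)$ with $Y:=d\pi(1)\ne0$. The matrix $Y$ is conjugate to $\lambda Y$, hence nilpotent, so $\pi|_{G_0}$ is injective and proper. Embed $G/G_0$ in a finitely generated discrete group $\Gamma'$. The resulting morphism $G\to GL(n,\bR)\times\Gamma'$ is injective and proper.
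\end{proof}

All of the examples in Theorem~\ref{th:main} come from one construction.

\begin{definition}\label{def:g}
  Let $L$ be a simply-connected Lie group with Lie algebra $\fg$, and let $V:=\exp\fz(\fg)$, a closed central vector subgroup. Given a countable group $\Lambda\le\Aut(L)$, choose a countable dense $\Lambda$-invariant subgroup $Q\le V$. Put
  \begin{equation*}
    M:=L\times Q^{(\bN)},
  \end{equation*}
  where the direct sum $Q^{(\bN)}$ is discrete. The maps
  \begin{equation*}
    b_i(l,x):=(l\,x_i,\ x),\qquad i\in\bN,
  \end{equation*}
  are automorphisms of $M$. They commute with each other and with the diagonal action of $\Lambda$. We set
  \begin{equation*}
    G(L,\Lambda):=M\rtimes\big(\bZ^{(\bN)}\times\Lambda\big),
  \end{equation*}
  where the acting group is discrete and the basis of $\bZ^{(\bN)}$ is identified with the $b_i$. This is a Lie group with identity component $L$. The choice of $Q$ will not matter.
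\end{definition}

\begin{lemma}\label{le:kill}
  Every representation of $G(L,\Lambda)$ is trivial on $V$. Consequently $\fn(G(L,\Lambda))=\fz(\fg)$.
\end{lemma}
\begin{proof}
  Let $\pi$ be a representation, and let $C_n$ be the space of matrices commuting with $\pi(b_1),\dots,\pi(b_n)$. These finite-dimensional spaces decrease with $n$, so $C_n=C_{n+1}$ for some $n$.

  Given $q\in Q$, let $a\in Q^{(\bN)}$ have $q$ in position $n+1$ and trivial entries elsewhere. Then $a$ commutes with $b_1,\dots,b_n$, so $\pi(a)\in C_n=C_{n+1}$. Since
  \begin{equation*}
    b_{n+1}\,a\,b_{n+1}^{-1}a^{-1}=q\in L,
  \end{equation*}
  we get $\pi(q)=1$. The claim follows from the density of $Q$ in $V$.
\end{proof}

\begin{proposition}\label{pr:der}
  If a derivation $\partial$ of $\fg$ is non-zero on $\fz(\fg)$, then some Lie group with Lie algebra $\fg$ has no closed embedding into a compactly generated locally compact group.
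\end{proposition}
\begin{proof}
  Take $G(L,\Lambda)$ with $\Lambda:=\{e^{t\partial}\ |\ t\in\bQ\}$. A closed embedding would be proper on $V$. By Lemma~\ref{le:kill} and Theorem~\ref{th:obs}(b), the action of $\Lambda$ on $\fz(\fg)$ would then be of finite type. Lemma~\ref{le:exp} would place $\bQ$ in a finitely generated ring, contrary to (F6).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  In each of the three examples, every non-zero rational number occurs as a matrix entry of $\Lambda$ acting on $\fz(\fg)$. By (F6) and Lemma~\ref{le:kill}, the representation of $G$ on $\fn(G)=\fz(\fg)$ is thus not of finite type.

  \medskip

  {\bf (a)} Let $G:=G(\bR,\bQ^{\times})$, with $\bQ^\times$ acting by scaling. This is a semidirect product of two abelian groups. Theorem~\ref{th:obs}(b) rules out closed embeddings.

  \medskip

  {\bf (b)} Let $\Lambda$ consist of the shears $(x,y)\mapsto(x+qy,y)$ of $\bR^2$, for $q\in\bQ$. Here $M$ is abelian. As operators on $M$ we have
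  \begin{equation*}
    (b-1)(b'-1)=0=(\lambda-1)(\lambda'-1)\qquad(b,b'\in\bZ^{(\bN)},\ \lambda,\lambda'\in\Lambda).
  \end{equation*}
  The two families commute, so $G(\bR^2,\Lambda)$ is nilpotent of class at most three. The line $\bR\times\{0\}\le\bR^2$ is central in it, and we put
  \begin{equation*}
    G:=G(\bR^2,\Lambda)/(\bZ\times\{0\}).
  \end{equation*}
  Representations of $G$ pull back to $G(\bR^2,\Lambda)$, so we still have $\fn(G)=\bR^2$. By Theorem~\ref{th:obs}(a), $G$ has no injective morphism into a compactly generated Lie group.

  Let $K\le G$ be the circle that is the image of $\bR\times\{0\}$. The identity component of $G/K$ is central, so Proposition~\ref{pr:open} provides a proper morphism $G\to G/K\to H_1$ with $H_1$ compactly generated. Lemma~\ref{le:inj} provides an injective morphism $G\to H_2$ with $H_2$ compactly generated. Together they give a closed embedding $G\to H_1\times H_2$.

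  \medskip

  {\bf (c)} Let $L$ be the Heisenberg group, that is, $\bR^3$ with
  \begin{equation*}
    (x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+xy').
  \end{equation*}
  Let $q\in\bQ^{\times}$ act by $(x,y,z)\mapsto(qx,y,qz)$, and put $G:=G(L,\bQ^{\times})$. The subgroup $\{y=0\}\times Q^{(\bN)}$ is abelian and normal with abelian quotient, so $G$ is metabelian.

  The line $\fz(\fg)$ equals $[\fg,\fg]$. By Theorem~\ref{th:obs}(c), every morphism from $G$ to a compactly generated locally compact group is trivial on the center of $L$.

  \medskip

  Finally, the three dimensions are minimal by \cite{hnn}, Proposition~\ref{pr:dim1} and Lemma~\ref{le:inj}, respectively.
\end{proof}

The first example has a $p$-adic counterpart.

\begin{proposition}\label{pr:padic}
  There is a second countable, one-dimensional, metabelian $p$-adic Lie group all of whose morphisms to compactly generated $p$-adic Lie groups have open kernel.
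\end{proposition}
\begin{proof}
  Define $G$ by the formulas of Definition~\ref{def:g}, with $L=V=\bQ_p$, $Q=\bQ$ and $\Lambda=\bQ^{\times}$. Recall that a morphism of $p$-adic Lie groups is analytic, and has open kernel exactly when its differential vanishes \cite[Part II, Chapter V]{ser}.

  Let $f:G\to H$ be a morphism to a compactly generated $p$-adic Lie group with Lie algebra $\fh$. The proof of Lemma~\ref{le:kill} works over $\bQ_p$ and shows that $\Ad\circ f$ is trivial on $V$. Hence $df$ takes values in $\fz(\fh)$.

  The action of $H$ on $\fz(\fh)$ has zero differential, hence open kernel, hence finitely generated image. If $df\ne0$, then each $q\in\bQ^{\times}$ scales the vector $df(1)$ by $q$. In a basis containing that vector, the matrix entries would generate a finitely generated ring containing $\bQ$, contrary to (F6). So $df=0$.
\end{proof}

We end with compact presentation. Equip $N:=\bR\times\bZ^{(\bZ)}$, whose second factor is discrete, with the multiplication
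\begin{equation*}
  (s,x)(t,y):=\Big(s+t+\sum_{i<j}\frac{x_iy_j}{j-i},\ x+y\Big).
\end{equation*}
The sum is bilinear in $(x,y)$ and invariant under the shift $\tau$ of $\bZ^{(\bZ)}$. So $N$ is a group and $\tau$ is an automorphism of it.

\begin{theorem}\label{th:higman}
  The one-dimensional Lie group $G:=N\rtimes\langle\tau\rangle$ is a compactly generated central extension of $\bZ\wr\bZ$ by $\bR$. Every morphism from $G$ to a compactly presented locally compact group sends $G_0\cong\bR$ into a compact subgroup. In particular, no such morphism is a closed embedding.
\end{theorem}
\begin{proof}
  Let $e_i$ be the standard basis of $\bZ^{(\bZ)}$, and put $a_i:=(0,e_i)$. The subgroup $\Delta:=\langle a_0,\tau\rangle$ contains every $a_i$. Thus $G=G_0\Delta$ is compactly generated. Moreover
  \begin{equation*}
    a_0a_na_0^{-1}a_n^{-1}=\Big(\frac1n,\ 0\Big)\qquad(n\ge1),
  \end{equation*}
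  so $\Delta$ contains $\bQ\le G_0$.

  Let $f:G\to H$ be a morphism with $H$ compactly presented. If $f(G_0)$ were not relatively compact, Theorem~\ref{th:times} would apply to $f(\Delta)$ and $\gamma:=f|_{G_0}$. It would place $\bQ$ in a finitely generated subring of $\bR$, contrary to (F6).
\end{proof}

Both $\Delta$ and $G/G_0$ have solvable word problem, so each embeds in a finitely presented group by \cite{hig}. The obstruction in Theorem~\ref{th:higman} is therefore not the recursion-theoretic one familiar from discrete groups.

\end{document}
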